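# The Homotopy Type of Mobility-Gapped Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all homotopy groups of a space of deterministic mobility-gapped Hamiltonians, in every dimension $d$ and all ten symmetry classes. In degrees $k\le d-2$ they agree with those of the spectrally gapped space, and in all higher degrees they vanish. Thus localization preserves the Kitaev table for $d\ge2$ but destroys Bott periodicity. We also show that our insulator condition follows from uniform dynamical localization, and holds almost surely for families obeying a fractional moment bound.

## 1 Introduction

Kitaev's periodic table [13] lists the path components of the space of spectrally gapped free-fermion Hamiltonians. The higher homotopy groups of that space classify families of insulators [21]. The Thouless pump is a non-contractible loop in one dimension, the axion pump is one in three dimensions, and Bott periodicity continues the list indefinitely.

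At strong disorder the gap fills with localized states, and only a mobility gap remains [1, 3, 9]. When such a Hamiltonian is varied, levels cross the Fermi energy and the Fermi projection jumps. The topology of the space of Hamiltonians therefore cannot be read off from a space of projections. Shapiro [18] proposed to study it directly, one disorder configuration at a time. He defined a space of mobility-gapped insulators and proved that the Chern number is continuous on it. He left open its path components, the $\mathbb Z_2$ indices and the chiral chain.

Here we determine the whole weak homotopy type. For spaces $\mathcal G$ of gapped Hamiltonians and $\mathcal I$ of insulators defined below, we prove
$$\pi_k(\mathcal I)\cong\pi_k(\mathcal G)\quad(k\le d-2),\qquad\qquad \pi_k(\mathcal I)=0\quad(k\ge d-1).$$
So $\mathcal I$ is a Postnikov section of Kitaev's classifying space. In two dimensions, each Hall plateau is weakly contractible. In three dimensions without symmetry, $\mathcal I$ is a circle, generated by the axion pump. Thouless pumps and higher Berry classes all become trivial.

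The reason is that a level at the Fermi energy acts as a point defect in an otherwise gapped medium. Such defects have codimension $d$. They are too thin to change low-degree invariants, yet flexible enough to undo all the others.

Our space is larger than that of [18]. It allows infinitely many orbitals per site, as in [10, 14], uses local rather than uniform convergence, and asks for localization only at the Fermi energy and at finite resolution. The invariants we find apply to uniformly localized families with finitely many orbitals, but the homotopies we construct take place in the larger space. Proposition 3.3 shows that the collapse already occurs, for the basic examples, in the space of [18].

The paper is organized as follows. Section 2 defines the spaces and proves the theorem. Section 3 derives the definition from the usual localization estimates.

As for earlier work, gapped systems are classified in [10, 12, 14], and with a fixed finite number of orbitals in [6], where the mobility gap is named as a remaining problem. Stability of strong indices in a mobility gap is proved for random ensembles in [17, 20]; see also [4] for the planar $\mathbb Z_2$ index. In the physics of average symmetries, it is argued that localization removes zero-dimensional charge decorations [16, 19], which anticipates the truncation found here. Our tools include the spectral localizer [15], the Bott–Dirac operator [11] and obstruction theory. We know of no earlier computation of the higher homotopy groups in the presence of level crossings.

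## 2 Deterministic families of insulators

Fix $d\ge1$, $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $q\ge0$. Let $\mathcal V$ be a separable Hilbert space over $\mathbb F$ with anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_q,e$. We assume that it contains each irreducible representation of these relations infinitely often, and put $\mathcal H=\ell^2(\mathbb Z^d;\mathcal V)$.

The $\gamma_i$ encode the symmetry class. Over $\mathbb C$, $q=0,1$ give A and AIII. Over $\mathbb R$, $q=0,\dots,7$ give AI, BDI, D, DIII, AII, CII, C, CI. The operator $e$ is an atomic insulator. A model with finitely many orbitals is included by setting it equal to $e$ on the remaining ones. The Fermi energy is $0$.

Write $|\cdot|$ for the maximum norm, $\langle x\rangle=1+|x|$, and $X$ for the position operator. Localization bounds for a typical configuration deteriorate slowly away from the origin. To allow for this we measure distance in the coordinate
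$$Y=X/\langle X\rangle^{1/2},$$
and let a function on $\mathbb R^d$ act as that function of $Y$. The letter $\chi$, without subscript, denotes the indicator of an arbitrary bounded Borel set.

A real function $g$ is *$\ell$-slow* if $|g|\le1$ and $\operatorname{Lip}g\le1/\ell$. For operators depending on an $\ell$-slow $g$, we write $A\approx B$ if $\|A-B\|\to0$ as $\ell\to\infty$, uniformly in $g$ and in all other parameters. Parameter spaces $P$ are compact polyhedra.

**Definition 2.1.** A *family of Hamiltonians* is a bounded family $(H_s)_{s\in P}$ of self-adjoint operators anticommuting with the $\gamma_i$, such that each $(H_s-e)\chi$ is compact and norm continuous in $s$. A family of operators is *local* if $[A_s,g]\approx0$. It is *gapped* if it is local and uniformly invertible.

Let $\Omega_n=\{y:2^{n-2}\le|y|\le2^{n+2}\}$ for $n\ge1$.

**Definition 2.2.** A family of Hamiltonians is a *family of insulators* if there are $M<\infty$ and a function $\varepsilon(\ell)\to0$ with the following property. For every $s$ and $n$ there are $\eta\in(0,1]$ and a set $S\subset\Omega_n$ of at most $M$ points such that, for all $\ell$-slow $g$ supported in $\Omega_n$,
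$$\|[\arctan(H_s/\tau),g]\|\le\varepsilon(\ell)\quad\text{for all }\tau\ge\eta,\tag{L}$$
$$\|\chi_{[-\eta,\eta]}(H_s)\,g\|\le\varepsilon(\ell)\quad\text{if }g|_S=0.\tag{D}$$

Condition (L) says that the Fermi projection, smeared on the energy scale $\eta$, is local. Condition (D) says that the states within $\eta$ of the Fermi energy sit at boundedly many spots, as in multiscale analysis [8]. The two conditions replace the decay and finite degeneracy assumptions of [9, 18]. Without (D) one could take $\eta=1$, and the space would be convex.

Fixing $M$, $\varepsilon$ and a bound on $\|H\|$ gives a space, which we topologize by the seminorms $\|(H-H')\chi\|$. Let $\mathcal I$ be the directed union of these spaces. A map from $P$ into $\mathcal I$ is required to land in one of them, so it is a family of insulators, and the homotopy groups of $\mathcal I$ are direct limits. Define $\mathcal G$ in the same way from gapped families. A gapped family satisfies Definition 2.2 with $S=\emptyset$ and any $\eta$ below the gap, so $\mathcal G\subset\mathcal I$.

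### 2.1 The homotopy groups

Recall that $K_j(\mathbb C)=\mathbb Z,0$ for $j=0,1$ modulo $2$, and $K_j(\mathbb R)=\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z,0,0,0$ for $j=0,\dots,7$ modulo $8$. Our main result is

**Theorem 2.3.** *In every dimension $d\ge1$ and every symmetry class, and at every base point:*

*(a) For $k\le d-2$, the inclusion and the strong index give isomorphisms $\pi_k(\mathcal I)\cong\pi_k(\mathcal G)\cong K_{q-d+k}(\mathbb F)$.*

*(b) For $k\ge d-1$, $\pi_k(\mathcal I)=0$.*

In particular, for $d\ge2$ two insulators are joined by a path exactly when their strong indices agree. For $d=1$ the space is weakly contractible. For $d=3$, families over $P$ in class A are classified by $H^1(P;\mathbb Z)$, while in class AII there are two components, each with the weak homotopy type of $\mathbb{RP}^\infty$.

We first deform a family so that it is gapped away from point defects. We then replace it by a map from $P\times\mathbb R^d$ to a classifying space, singular at the defects. Finally we deform such maps.

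### 2.2 Resonances as point defects

A *shell* is a set $\{2^n\le|y|\le2^{n+1}\}$ with $n\ge0$. A set $\Sigma\subset P\times\mathbb R^d$ is *sparse* if the intersection of any fibre $\Sigma_s$ with any shell is covered by a bounded number of unit cubes. Finite unions and fibrewise bounded thickenings of sparse sets are sparse.

A closed sparse set has a sparse open neighbourhood. Indeed, by compactness there are $\delta_n>0$ such that, within $|y|\le2^{n+2}$, the fibres over any $\delta_n$-ball lie within distance $1$ of a single fibre.

Consider any Hilbert space on which bounded Borel functions on $\mathbb R^d$ act. A family of self-adjoint operators $Q_s$, possibly unbounded, is *punctured* if it is local and there are $\delta>0$ and a sparse $\Sigma$ such that
$$\|Q_s\psi\|\ge\delta\|\psi\|\quad\text{whenever }\psi\text{ vanishes on }\Sigma_s.$$

**Lemma 2.4.** *Let $f\in C([-\infty,\infty])$. Let $A,V,V'$ be self-adjoint, with $V,V'$ uniformly bounded.*

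*(i) If $[A,g]\approx0$ or $[\arctan A,g]\approx0$, then $[f(A),g]\approx0$, uniformly for $f$ in compact sets. If also $[V,g]\approx0$, then $[f(A+V),g]\approx0$. If moreover $[V',g]\approx0$, $(V-V')g\approx0$ and $f(\pm\infty)=0$, then $f(A+V)g\approx f(A+V')g$.*

*(ii) If $Q$ is punctured and $f$ is real and vanishes only at $0$, then $f(Q)$ is punctured. A punctured family of Hamiltonians is a family of insulators.*

*Proof.* We complexify when using resolvents. We have $\arctan A=\int_1^\infty\operatorname{Re}(A-iu)^{-1}du$, and hence
$$\arctan(A+V)-\arctan A=-\operatorname{Re}\int_1^\infty(A+V-iu)^{-1}V(A-iu)^{-1}du.\tag{2.1}$$
The first formula and the Stone–Weierstrass theorem give the first claim. With $R=(A-iu)^{-1}$ we have $(A+V-iu)^{-1}=R(1+VR)^{-1}$, and the last inverse is uniformly bounded. So (2.1) gives the second claim. The third holds for resolvents by the resolvent identity, and resolvents generate $C_0(\mathbb R)$.

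For (ii), let $\Pi=\chi_{[-\delta/2,\delta/2]}(Q_s)$ and let $g$ vanish on $\Sigma_s$. Then
$$\delta\|g\Pi\|\le\|Q_sg\Pi\|\le\tfrac\delta2\|g\Pi\|+\|[Q_s,g]\|,$$
so $g\Pi\approx0$. Taking $g=\min(1,\operatorname{dist}(\cdot,\Sigma_s)/\ell)$ with $\ell$ large gives the lower bound for $f(Q)$.

For the last claim take $\eta=\min(1,\delta/2)$, and let $S$ be a unit net of $\Sigma_s\cap\Omega_n$ of bounded size. A function $g$ as in (D) is within $1/\ell$ of an $\ell$-slow function vanishing on $\Sigma_s$. This gives (D), and (i) gives (L). ∎

Below, $P_0\subset P$ is a closed set, possibly empty. Put $\operatorname{clip}\lambda=\max(-1,\min(1,\lambda))$.

**Proposition 2.5.** *A family of insulators that is gapped over $P_0$ is homotopic to a punctured family, through families of insulators gapped over $P_0$.*

*Proof.* If $g(0)=0$, then $|g|\le2^{n+2}/\ell$ on $\Omega_n$. So finitely many values of $n$ never affect a relation $\approx$, and errors of size $2^{-n}\sup_{\Omega_n}|g|$ can be absorbed into $\varepsilon$.

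*Choice of $\eta$.* By polynomial approximation, $(f(H_s)-f(e))\chi$ is compact and norm continuous in $s$, uniformly for $f$ in compact sets. Thus, after one enlargement of $\varepsilon$, if $(\eta,S)$ works at $(s,n)$ then $(\eta/2,S)$ works near $s$.

Increasing $\eta$ preserves (L), and decreasing it preserves (D). So any value between two admissible ones is admissible, and a partition of unity gives a continuous admissible choice $\eta_n(s)$. Over $P_0$ we take it below the gap. Let $S_s$ be the union of $\{0\}$ and the corresponding sets $S$ over all $n$. The sets $S_s$ form a sparse set.

*Flattening.* Choose $\theta_n\ge0$ for $n\ge n_0$ with $\sum\theta_n^2=1$ and $\operatorname{Lip}\theta_n\le C2^{-n}$. We take $\theta_{n_0}$ supported in $|y|\le2^{n_0+1}$ and the others in $2^{n-1}\le|y|\le2^{n+1}$. Dropping $s$ from the notation, put
$$F_n=\operatorname{clip}(H/\eta_n),\qquad\tilde H=\sum_{n\ge n_0}\theta_nF_n\theta_n.$$
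This is a family of Hamiltonians.

To see that $\tilde H$ is local, subtract a constant so that $g(0)=0$. Let $\tilde\theta_n$ be a cutoff supported in $\Omega_n$, equal to $1$ on $\operatorname{supp}\theta_n$, with Lipschitz constant $C2^{-n}$. Then $\operatorname{Lip}(\tilde\theta_ng)\le C/\ell$, so
$$[\theta_nF_n\theta_n,g]=\theta_n[F_n,\tilde\theta_ng]\theta_n\approx0.$$
These terms have supports of bounded overlap, so their sum is also $\approx0$.

Now let $g$ be supported in $\Omega_n$ and vanish on $S_s$. For the boundedly many relevant $m$, conditions (D) and (L) give
$$F_m\theta_mg\approx(\operatorname{sgn}H)\theta_mg\approx F_n\theta_mg\approx\theta_mgF_n.$$
Multiplying by $\theta_m$ and summing,
$$\tilde Hg\approx gF_n\approx F_ng,\qquad\text{and hence}\qquad\tilde H^2g\approx gF_n^2\approx g.\tag{2.2}$$
Apply this to $\theta_n^2g_0$, where $g_0=\min(1,\operatorname{dist}(\cdot,S_s)/\ell)$, and sum over $n$, again using bounded overlap. We obtain $(\tilde H^2-1)g_0\approx0$. Thus $\tilde H$ is punctured.

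*The homotopy.* Let $H_t=(1-t)H+t\tilde H$ and $\tau_0=(1-t)\eta_n+t$. We check Definition 2.2 with $\eta=\tau_0/2$.

For $\tau\ge\tau_0/2$ write $H_t/\tau=A+V$, with $A=(1-t)H/\tau$ and $V=t\tilde H/\tau$. Then $\|V\|\le2$ and $V$ is local. Also $[\arctan A,g]\approx0$, by (L) at the scale $2\tau/(1-t)\ge\eta_n$. Lemma 2.4 gives (L) for $H_t$.

For (D), take $\tau=\tau_0$ and $V'=tF_n/\tau_0$. Let $f$ be supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. By (2.2), $f(A+V)g\approx f(A+V')g$. The operator $A+V'$ is a function of $H$ whose modulus is at least $1$ where $|H|\ge\eta_n$. So $f(A+V')g\approx0$, by (D) for $H$.

Finally, over $P_0$ every $F_n$ equals $\operatorname{sgn}H$. There $\tilde H-\operatorname{sgn}H$ is the average of $g[\operatorname{sgn}H,g]$ over independent signs in $g=\sum\pm\theta_n$. Its norm is at most $\frac12$ if $n_0$ is large, and then $H_t$ is gapped over $P_0$. ∎

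### 2.3 From Hamiltonians to textures

Bounded, local, $*$-strongly continuous families form a $C^*$-algebra. Those for which every $A_s\chi$ is compact and norm continuous form a closed ideal $\mathfrak C$.

**Realizing pairs.** Consider a separable Hilbert space with commuting actions of the $\gamma_i$ and of functions on $\mathbb R^d$. Let $Q,Q^0$ be self-adjoint families on it, continuous in the strong resolvent sense and anticommuting with the $\gamma_i$. Call the pair *admissible* if $Q$ is punctured, $Q^0$ is gapped, and $f(Q)-f(Q^0)\in\mathfrak C$ for all $f\in C([-\infty,\infty])$.

An admissible pair gives a punctured family on $\mathcal H$, as follows. Let $F=\operatorname{clip}(Q/\delta)$ and $E=\operatorname{clip}(Q^0/\delta)=\operatorname{sgn}Q^0$, where $\delta$ is at most the gap of $Q^0$. Double the space, using Pauli matrices $\sigma_1,\sigma_3$ and symmetries $\gamma_i\sigma_3$. The local unitary $u=(1+E\sigma_3\sigma_1)/\sqrt2$ commutes with these symmetries and satisfies $u^*(E\sigma_3)u=\sigma_1$. Hence $u^*(F\oplus-E)u$ is punctured and differs from $\sigma_1$ by an element of $\mathfrak C$.

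Partition $\mathbb R^d$ into cells according to the nearest value of $Y$. Embedding each cell's subspace in the corresponding copy of $\mathcal V$ gives an isometry $\iota$ into $\mathcal H$. It takes $\gamma_i\sigma_3$ to $\gamma_i$ and $\sigma_1$ to $e$, and moves supports by a bounded distance. Transport $u^*(F\oplus-E)u$ by $\iota$ and extend it by $e$. We call the result the *realization* of the pair. It is gapped wherever $Q$ is, and homotopies of pairs give homotopies of realizations.

**Quantizing fields.** Let $\widehat{\mathcal H}=\mathcal H\otimes\Lambda\mathbb F^d$. Write $\Gamma$ for the parity of the exterior algebra and $b_j$ for exterior multiplication by the $j$-th basis vector. Put $c_j=b_j+b_j^*$ and $\hat c_j=b_j-b_j^*$.

A *field* is a bounded norm continuous map from $P\times\mathbb R^d$ to the self-adjoint operators on $\widehat{\mathcal H}$ that anticommute with all $\gamma_i\Gamma$ and $\hat c_j$. Let $L,L^0$ be fields such that $L-L^0$ has compact values, $L^0$ is uniformly invertible, and $L$ is uniformly invertible off a sparse set.

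On $L^2(\mathbb R^d;\widehat{\mathcal H})$, with symmetries $\gamma_i\Gamma$ and with functions acting through the variable $y\in\mathbb R^d$, put
$$D=\sum_j\hat c_j\,\hbar^{1/2}\partial_j\hbar^{1/2},\qquad Q=D+L,\qquad Q^0=D+L^0.$$
Here $\hbar(y)>0$ is smooth and bounded. Then $D$ is essentially self-adjoint on test functions [5], and is local. If $L$ is $C^1$ in $y$, then
$$\|Q\psi\|^2=\|D\psi\|^2+\|L\psi\|^2+\Big\langle\psi,\hbar\sum_j\hat c_j(\partial_jL)\psi\Big\rangle.\tag{2.3}$$
Any field is a uniform limit of such fields. So $Q$ is punctured and $Q^0$ is gapped whenever $\hbar$ lies below a suitable positive continuous function.

By ellipticity and Rellich's theorem, the operators $\chi(L-L^0)(Q^0-iu)^{-1}$ map the unit ball into a compact set independent of $s$. Their adjoints are strongly continuous, so they are norm continuous. Hence $(L-L^0)(Q^0-iu)^{-1}\in\mathfrak C$, and (2.1) shows that the pair is admissible.

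We denote its realization by $\operatorname{Op}(L,L^0)$. The same argument applies along a linear interpolation of $\hbar$, so the choice of small $\hbar$ does not matter up to homotopy.

**Textures.** Let $Z$ be the space of self-adjoint unitaries $z$ on $\widehat{\mathcal H}$ that anticommute with all $\gamma_i\Gamma$ and $\hat c_j$ and have $z-e\Gamma$ compact. A *texture* over $P$ is a norm continuous map
$$z:(P\times\mathbb R^d)\setminus\Sigma\to Z,$$
where the *singular set* $\Sigma$ is closed and sparse. Choose a continuous cutoff $\vartheta$ that vanishes near $\Sigma$ and equals $1$ off a sparse set, and define
$$\operatorname{Op}(z)=\operatorname{Op}\big(e\Gamma+\vartheta(z-e\Gamma),\,e\Gamma\big).$$
By linear interpolation, its homotopy class is independent of $\vartheta$ and is unchanged when $\Sigma$ is enlarged. If $\Sigma$ is empty over $P_0$, we take $\vartheta=1$ there. Then $\operatorname{Op}(z)$ and these homotopies are gapped over $P_0$.

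**Proposition 2.6.** *Let $H$ be a punctured family of Hamiltonians, gapped over $P_0$. There is a texture $z$, with no singular points over $P_0$, such that $H$ is homotopic to $\operatorname{Op}(z)$ through punctured families gapped over $P_0$.*

*Proof.* Let $\delta,\Sigma$ be the data of $H$, with $\Sigma$ empty over $P_0$, and put $T=H-e$. In this proof $o(1)$ refers to a parameter $r\to\infty$. Fix a smooth $w:\mathbb R^d\to[0,1]$ equal to $1$ on $|u|\le1$ and to $0$ on $|u|\ge2$. Define
$$\Theta_y=\sum_j\tanh\Big(\frac{y_j-Y_j}r\Big)c_j,\qquad w_y=w\Big(\frac{y-Y}{r^2}\Big),\qquad N_y=e+w_yTw_y,$$
and the fields $L^0=\Theta_y+e\Gamma$ and $L=\Theta_y+N_y\Gamma$. The field $L$ is a spectral localizer centred at $y$.

*Step 1: invertibility.* We have $(L^0)^2=\Theta_y^2+1$. Locality of $T$ gives $L^2=\Theta_y^2+N_y^2+o(1)$.

Let $v=w(2(y-Y)/r^2)$. Then $\|(1-v)\psi\|\le2\|\Theta_y\psi\|$ and $N_yv=Hv+o(1)$. If $\operatorname{dist}(y,\Sigma_s)>r^2$, then $v\psi$ vanishes on $\Sigma_s$, so
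$$\delta\|\psi\|\le\|N_y\psi\|+C\|\Theta_y\psi\|+o(1)\|\psi\|.$$
Thus $L$ is invertible at such points, with a bound independent of large $r$. Since $\|\partial_jL\|+\|\partial_jL^0\|\le C/r$, formula (2.3) allows the constant $\hbar=\kappa r$, where $\kappa>0$ is small and independent of $r$.

*Step 2: the texture.* The operator $e\Gamma\Theta_y$ is skew-adjoint, anticommutes with $e\Gamma$, and commutes with the $\gamma_i\Gamma$ and $\hat c_j$. So $a=(1+e\Gamma\Theta_y)^{-1/2}$ satisfies $a^*L^0a=e\Gamma$. Congruence by $a^t$, $0\le t\le1$, deforms $(L,L^0)$ to $(a^*La,e\Gamma)$.

Let $z=\operatorname{sgn}(a^*La)$, defined off the set where $a^*La$ has spectrum in a small closed interval about $0$. That set is closed, sparse and empty over $P_0$. A linear homotopy now joins $\operatorname{Op}(L,L^0)$ to $\operatorname{Op}(z)$.

*Step 3: reduction to an oscillator ground state.* It remains to join $\operatorname{Op}(L,L^0)$ to $H$. Take $\hbar=\kappa r$ and $B=D+\Theta$. In the variable $u=(y-Y)/r$,
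$$B=\sum_j(\kappa\hat c_j\partial_{u_j}+c_j\tanh u_j).$$
The summands anticommute, and their squares are one-dimensional Schrödinger operators with essential spectrum $[1,\infty)$. Solving the first-order equations shows that the kernel of this model operator is spanned by the $0$-form $\varphi(u)\propto\prod_j(\cosh u_j)^{-1/\kappa}$. We normalize $\varphi$ in $L^2$. The isometry
$$(V\psi)(y)=r^{-d/2}\varphi\big((y-Y)/r\big)\psi\otimes1$$
therefore satisfies $BV=0$, $\Gamma V=V$, and $\|B\psi\|\ge b\|(1-VV^*)\psi\|$ with $b>0$ independent of $r$.

Fourier transformation in $y$ gives
$$\|TV-VT\|^2\le\int|\hat\varphi(p)|^2\,\|[T,\exp(ip\cdot Y/r)]\|^2dp=o(1).$$
Writing $w$ for multiplication by $w_y$, we also have $wV=V+o(1)$ and $[B,w]=O(1/r)$. Put
$$N_t=e+(1-t)\,wTw+t\,VTV^*,\qquad Q_t=B+N_t\Gamma.$$
Then $[B,N_t]=o(1)$ and $N_tV=VH+o(1)$. Consequently
$$\|Q_t\psi\|^2=\|B\psi\|^2+\|N_t\psi\|^2+o(1)\|\psi\|^2.$$
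If $\psi$ vanishes within distance $r^2$ of $\Sigma_s$, then $V^*\psi$ has norm $o(1)\|\psi\|$ on $\Sigma_s$. In that case
$$\|N_t\psi\|\ge\delta\|V^*\psi\|-C\|(1-VV^*)\psi\|-o(1)\|\psi\|.$$
Together with the lower bound on $B$, this shows that $Q_t$ is punctured for $r$ large, and gapped over $P_0$.

Fix such an $r$. Since $gV-Vg=O(r/\ell)$, we have $VTV^*\in\mathfrak C$. Thus $(Q_t,Q^0)$ is a homotopy of admissible pairs, starting at $(D+L,D+L^0)$.

*Step 4: return to $H$.* We have $Q_1V=VH$ and $Q^0V=Ve$, and $Q_1=Q^0$ on the orthogonal complement of the range of $V$. So the realization of $(Q_1,Q^0)$ is
$$e+J(\operatorname{clip}H-e)J^*,\qquad J=\iota u^*(V\oplus0).$$
The isometry $J$ is local, independent of $s$, and commutes with $e$ and the $\gamma_i$. By Lemma 2.4 we may deform $\operatorname{clip}H$ linearly to $H$.

Finally, $J$ is joined to $1$ by a strongly continuous, uniformly local path of such isometries. To see this, identify $\mathcal V$ with $L^2([0,1];\mathcal V)$. Compress the range of $J$ into $[0,\frac12]$, rotate the result to the on-site compression of $1$ into $[\frac12,1]$, and undo that compression. Along this path $e+J_tTJ_t^*$ is a punctured family of Hamiltonians, gapped over $P_0$. ∎

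### 2.4 Deforming textures

The first lemma says that sparse sets can be avoided in dimensions below $d$.

**Lemma 2.7.** *Let $\Sigma\subset P\times\mathbb R^d$ be closed and sparse. There is $c<\infty$ such that, with $\Sigma^+=\{(s,y):\operatorname{dist}(y,\Sigma_s)\le c\}$, the following holds. Let $W$ be a locally finite polyhedron of dimension at most $d-1$, and let $(s,y):W\to P\times\mathbb R^d$ be continuous. Then $y$ can be changed so that the map avoids $\Sigma$, while remaining unchanged on any given closed set mapped outside $\Sigma^+$.*

*Proof.* A cube of radius $c+1$ meets $O(\log c)$ shells, so its intersection with $\Sigma_s$ is covered by $O(\log c)$ unit cubes. Take $c$ large. Then for every $p\in W$ and every $j$ there is $v_j(p)\in[-c,c]$ such that the compact slab
$$\{y':\ |y'-y(p)|\le c+1,\ \ |y'_j-y_j(p)-v_j(p)|\le1\}$$
misses $\Sigma_{s(p)}$. So $p$ has a neighbourhood $U_p$ on which $(s,y+v)\notin\Sigma$, whenever $|v|\le c$ and $v_j=v_j(p)$ for at least one $j$.

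Cover $W$ by $d$ closed sets $W_1,\dots,W_d$, each a locally finite disjoint union of closed pieces lying in some $U_p$. For example, take a fine triangulation, form the closed stars of its barycentres in the second barycentric subdivision, and sort them by the dimension of the simplex.

Give the $j$-th coordinate of $v$ the value $v_j(p)$ on each piece of $W_j$, and extend it continuously to $W$ with values in $[-c,c]$. Replace $y$ by $y+\vartheta v$, where $0\le\vartheta\le1$ equals $1$ on the preimage of $\Sigma^+$ and $0$ on the given closed set. ∎

The second lemma gathers many singular points into boundedly many.

**Lemma 2.8.** *Let $\Sigma\subset P\times\mathbb R^d$ be closed with locally finite fibres. There is a fibre-preserving isotopy $\Psi^t$, with $\Psi^0=\mathrm{id}$, such that $\Psi^1(\Sigma)$ is sparse. Over any subset of $P$ where $\Sigma$ is sparse, $\Psi^t(\Sigma)$ is sparse uniformly in $t$.*

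*Proof.* Let $m=\dim P$, and fix $n\ge0$ and $s$. Choose a compact interval $I\subset(2^n,2^{n+1})$ containing no radius $|y|$ with $y\in\Sigma_s$. Choose a compact interval $I'\subset(-1,1)$ containing no ratio $y_j/|y|$ with $y\in\Sigma_s$ and $1\le|y|\le2^{n+1}$. The same intervals work near $s$.

Take continuous monotone steps that vary only on $I$ and $I'$, and average them with a partition of unity on $P$ of multiplicity at most $m+1$. We obtain nondecreasing surjections
$$\alpha_{n,s}:[2^n,2^{n+1}]\to[0,1],\qquad\beta_{n,s}:[-1,1]\to[-1,1],$$
jointly continuous in $s$ and the argument. They take at most $m+2$ values on the above radii and ratios, respectively.

For $\rho=|y|\in[2^n,2^{n+1}]$, put $\alpha=\alpha_{n,s}(\rho)$ and
$$\hat\rho=2^n(1+\alpha),\qquad\hat y_j=\big((1-\alpha)\beta_{n,s}+\alpha\beta_{n+1,s}\big)(y_j/\rho).$$
With $u=t(1-1/\rho)$, define
$$\Psi^t_s(y)=\big((1-u)\rho+u\hat\rho\big)\big((1-u)y/\rho+u\hat y\big),$$
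and let $\Psi^t_s$ be the identity on $|y|\le1$.

The first factor fixes the numbers $2^n$. It is strictly increasing in $\rho$, because $\hat\rho$ is nondecreasing and the derivative at fixed $\hat\rho$ is $1-t+t\hat\rho/\rho^2>0$. For fixed $\rho$, the second factor is a homeomorphism of the boundary of $[-1,1]^d$. The formulas agree where shells meet, so $\Psi^t$ is an isotopy preserving each shell.

On the part of $\Sigma_s$ in one shell, $(\hat\rho,\hat y)$ takes at most $(m+2)^{2d+1}$ values. Since $|\Psi^1_s(y)-\hat\rho\hat y|\le C$, the set $\Psi^1(\Sigma)$ is sparse. For fixed $(\hat\rho,\hat y)$ the formula is Lipschitz on the shell with an absolute constant. This gives the last claim. ∎

**Proposition 2.9.** *Let $z$ be a texture over $P$ with singular set $\Sigma$. Let $P_0\subset P'\subset P''$ be compact polyhedra, and let $\Phi:P'\times\mathbb R^d\to P\times\mathbb R^d$ be continuous. Assume that:*

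- *$\Phi^{-1}(\Sigma^+)$ is sparse, and empty over $P_0$;*
- *$\Phi$ extends over the $(d-1)$-skeleton of every triangulation of the pair $(P''\times\mathbb R^d,P'\times\mathbb R^d)$.*

*Then $\operatorname{Op}(z\circ\Phi)$ is homotopic, through families gapped over $P_0$, to the restriction of a family of insulators over $P''$.*

*Proof.* Choose a locally finite linear triangulation of the pair. Make it so fine that the simplices of $P'\times\mathbb R^d$ meeting $\Phi^{-1}(\Sigma^+)$ form a sparse set that is empty over $P_0$. Let $A$ be the subcomplex formed by the other simplices of $P'\times\mathbb R^d$, and let $W$ be the $(d-1)$-skeleton of the whole triangulation.

Extend $\Phi$ over $W$, and use Lemma 2.7 to push it off $\Sigma$ without changing it on $A$. Composing with $z$ gives a map $A\cup W\to Z$.

Form a derived subdivision by choosing an interior point of every simplex. Let $\Sigma'$ be the subcomplex spanned by the points chosen in simplices outside $A\cup W$. Every simplex of the subdivision is the join of a face in $A\cup W$ and a face in $\Sigma'$. Hence the complement of $\Sigma'$ retracts onto $A\cup W$, and our map extends to
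$$z':(P''\times\mathbb R^d)\setminus\Sigma'\to Z.$$
Over $P'$ the set $\Sigma'$ is sparse, and over $P_0$ it is empty.

We choose the interior points generically, in order of increasing dimension. A simplex of $\Sigma'$ corresponds to a chain $\Delta_0<\dots<\Delta_i$ with $\dim\Delta_i\ge d+i$. The projection of $\Delta_i$ to $P''$ has dimension at least $i$. So the point in $\Delta_i$ can be chosen to project outside the affine span of the projections of the preceding $i$ points. The projection is then injective on each simplex of $\Sigma'$, and $\Sigma'$ has locally finite fibres.

Apply Lemma 2.8 to $\Sigma'$ and put $z^t=z'\circ(\Psi^t)^{-1}$. Then $z^1$ is a texture over $P''$. Over $P'$, the maps $z^t$ form a homotopy of textures with no singular points over $P_0$. It starts at a texture agreeing with $z\circ\Phi$ on $A$. Applying $\operatorname{Op}$ finishes the proof. ∎

*Proof of Theorem 2.3.* By Propositions 2.5 and 2.6, it suffices to consider families $\operatorname{Op}(z)$.

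For (b), let $z$ be a texture over $S^k$ with $k\ge d-1$. The space $S^k\times\mathbb R^d$ is $(d-2)$-connected. So Proposition 2.9 applies with $P'=S^k$, $P''=D^{k+1}$, $P_0=\emptyset$ and $\Phi=\mathrm{id}$. The family is therefore null-homotopic.

For (a), let $m\le d-1$, and let $z$ be a texture over $D^m$ with no singular points over $\partial D^m$. Lemma 2.7, applied to the closed sparse set $\Sigma^+$, gives a section $s\mapsto(s,y_0(s))$ avoiding $\Sigma^+$. Take
$$P''=D^m\times[0,1],\qquad P'=\partial P'',\qquad P_0=(\partial D^m\times[0,1])\cup(D^m\times\{1\}),$$
and $\Phi(s,t,y)=(s,(1-t)y+ty_0(s))$. Proposition 2.9 shows that $\operatorname{Op}(z)$ deforms into $\mathcal G$ while staying gapped on the boundary. Thus the pair $(\mathcal I,\mathcal G)$ is $(d-1)$-connected, and $\pi_k(\mathcal G)\cong\pi_k(\mathcal I)$ for $k\le d-2$.

It remains to identify $\pi_k(\mathcal G)$. Let $C^*$ be the Roe algebra of $(\mathcal H,Y)$, the norm closure of the locally compact operators of finite propagation. Let $\mathcal G_0$ be the space of invertible Hamiltonians in $e+C^*$, with the norm topology. We use the known classification in this setting [10, 12, 14]: $\pi_k(\mathcal G_0)=K_{q+k}(C^*)$, and the strong index, which is the pairing with the position Dirac operator $\sum_jY_jc_j$, maps this group isomorphically onto $K_{q-d+k}(\mathbb F)$.

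This pairing is also defined for families in $\mathcal G$. Indeed, the bounded transform $F$ of the Dirac operator varies slowly at infinity. So $[F,A]$ and $(1-F^2)A$ are compact and norm continuous for $A\in\mathfrak C$. The index therefore maps $\pi_k(\mathcal G)$ onto $K_{q-d+k}(\mathbb F)$.

By Proposition 2.6 with $P_0=P$, each gapped family is homotopic in $\mathcal G$ to some $\operatorname{Op}(z)$ with no singular points. Replacing $z(s,y)$ by $z(s,ty)$, we may assume that $z$ is independent of $y$, and take $\hbar=1$. Then $\operatorname{Op}(z)$ is norm continuous, and it lies in $\mathcal G_0$ by finite propagation speed. So a family of index zero is null-homotopic, and the index is injective. ∎

For $d=1$ the theorem does not conflict with the stability of indices for ergodic ensembles [20]. The paths it produces move individual domain walls and need not be stationary.

## 3 Families in the localized regime

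We now justify Definition 2.2. In this section there are finitely many orbitals per site.

Suppose that a uniformly bounded collection of operators satisfies
$$\|A_{xx'}\|\le C\langle x\rangle^\nu\exp(-\mu|x-x'|).\tag{3.1}$$
Interpolating with the norm bound, we may assume $\nu\le\frac12$, at the price of decreasing $\mu$. Since $|Y(x)-Y(x')|\le C|x-x'|\langle x\rangle^{-1/2}$, the Schur test gives
$$\|[A,g]\|\le C'\operatorname{Lip}g.\tag{3.2}$$

For an open interval $\Delta\ni0$, let $B_1(\Delta)$ be the set of Borel functions bounded by $1$ and constant on each side of $\Delta$. The next hypothesis is the mobility gap of [9, 18], with polynomial weight and uniform constants.

**Proposition 3.1.** *Let $H_s$ be a family of Hamiltonians. Assume that (3.1) holds uniformly for $H_s$ and for all $f(H_s)$ with $f\in B_1(\Delta)$, and that $\dim\ker H_s\le M$. Then $H_s$ is a family of insulators.*

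*Proof.* The function $\arctan(\lambda/\tau)$ is the sum of an element of $\frac\pi2B_1(\Delta)$ and a function that is bounded and Lipschitz uniformly in $\tau$. So (3.2) gives (L) for all $\tau>0$.

Let $\Pi$ project onto $\ker H_s$. The annulus $\Omega_n$ contains finitely many sites, so for small $\eta$,
$$\|(\chi_{[-\eta,\eta]}(H_s)-\Pi)\chi_{\Omega_n}\|\le2^{-n}.$$
Let $S_j$ be the spectrum of $\Pi Y_j\Pi$ on the range of $\Pi$. By (3.2), a unit eigenvector $\psi$ with eigenvalue $a\in S_j$ has $\|(Y_j-a)\psi\|\le C'$. Hence $\|\operatorname{dist}(Y_j,S_j)\Pi\|\le C'\sqrt M$. It follows that $\|g\Pi\|\le C/\ell$ whenever $g$ vanishes on $\prod_jS_j$, a set of at most $M^d$ points. This proves (D). ∎

If $\ker H=0$, the segment from $H$ to $\operatorname{sgn}H$ satisfies the same hypotheses. So the class of $H$ in $\pi_0(\mathcal I)$ is given by the usual index of its Fermi projection.

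For random models one cannot expect such uniform bounds at all parameters simultaneously, because distant levels hybridize at avoided crossings [7]. The finite resolution in Definition 2.2 accommodates this. We use the fractional moment condition of [1, 2].

**Proposition 3.2.** *Let $H_s$ be random Hamiltonians of bounded range, uniformly bounded and uniformly Lipschitz in $s\in P$. Assume that their restrictions $H_{s,\Lambda}$ to cubes separated by more than a fixed distance are independent. Suppose that for some $\theta\in(0,1)$,*
$$\sup_{\tau>0}\mathbb E\|(H_{s,\Lambda}-i\tau)^{-1}_{xx'}\|^\theta\le C\exp(-\mu|x-x'|)$$
*for all $s$, and for $\Lambda$ any cube or $\mathbb Z^d$. Then almost surely $(H_s)_{s\in P}$ is a family of insulators.*

*Proof.* It suffices to treat large $n$. Put $R=4^n$, so that $|x|\asymp R$ when $Y(x)\in\Omega_n$. Let $\Lambda_x$ be the cube of radius $\sqrt R$ about $x$. Call $x$ *good* for $s$ if
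$$\|H_{s,\Lambda_x}^{-1}\|\le R^p,\qquad\|(H_{s,\Lambda_x}^{-1})_{xx'}\|\le R^{-3d}\quad\text{for }|x-x'|\ge\sqrt R/2.$$
By Fatou's lemma and Markov's inequality, $x$ is bad with probability at most $R^{-d-1}$ if $p$ is large.

Put $\eta=R^{-p-2d}$, and take a net in $P$ of mesh $\eta/R$. It has $O(R^b)$ points for some $b$. Fix $M>b$. The probability that some net point has $M$ bad sites in $\Omega_n$, at mutual lattice distances exceeding $3\sqrt R$, is $O(R^{b-M})$. By Borel–Cantelli this almost surely fails for all large $n$. The bad sites of each net point then lie within $Y$-distance $O(1)$ of at most $M$ points of $\Omega_n$.

Given $s$, let $s'$ be a nearest net point. A unit vector $\psi$ in the range of $\chi_{[-\eta,\eta]}(H_s)$ satisfies $\|H_{s'}\psi\|\le C\eta$. If $x$ is good for $s'$, restricting to $\Lambda_x$ and inverting gives
$$\|\psi(x)\|\le C\eta R^p+C|\Lambda_x|R^{-3d}\le CR^{-2d}.$$
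So the norm of $\psi$ on the good sites of $\Omega_n$ is $O(2^{-n})$. This proves (D).

For (L), use $\arctan(H/\tau)=\int_\tau^\infty\operatorname{Re}(H-iu)^{-1}du$, as in [1]. For bounded $u$, a resolvent matrix element $G$ satisfies $\|G\|\le u^{\theta-1}\|G\|^\theta$. For large $u$, use the Neumann series. We obtain
$$\mathbb E\sup_{\tau>0}\|\arctan(H_s/\tau)_{xx'}\|\le C\exp(-\mu'|x-x'|).$$
By Markov's inequality and Borel–Cantelli, (3.1) then holds almost surely for these operators, with $\nu$ large, at all net points and for $Y(x)\in\Omega_n$. The proof of (3.2) gives (L) at the net points. Finally, for $\tau\ge\eta$,
$$\|\arctan(H_s/\tau)-\arctan(H_{s'}/\tau)\|\le\|H_s-H_{s'}\|/\tau\le C/R,$$
which extends (L) to all $s$. ∎

**The collapse with finitely many orbitals.** The following homotopies are norm continuous and of bounded range. Every bounded function of every Hamiltonian in them has bounded range as well. The eigenvalues in a fixed interval about $0$ have uniformly bounded multiplicity. They are therefore homotopies in the original space of [18].

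**Proposition 3.3.** *Homotopies with these properties exist in the following cases.*

*(i) In classes A, AI and AII, let $H_s$ be a norm continuous family of invertible periodic Hamiltonians, each a direct sum of blocks of uniformly bounded diameter. Then $H_s$ is homotopic to a constant family.*

*(ii) The two fully dimerized Su–Schrieffer–Heeger chains are joined by a chirally symmetric path.*

The dimerized Thouless pump and its iterated suspensions, in the sense of [22], are of the form (i).

*Proof.* (i) Let $V(x)=2+\tanh(\alpha\cdot x)$, where the components of $\alpha$ are rationally independent. Consider $(1-t)H_s+tV$, which has the same blocks as $H_s$. For $t>0$, distinct translates of a block are strictly ordered as operators. So every multiplicity is at most the number of orbitals per period cell. At $t=0$ there is no spectrum near $0$.

(ii) Let $t_x$ be the hopping between $x$ and $x+1$. Start from $t_x=1$ for even $x$ and $t_x=0$ for odd $x$. Choose distinct $b_x>0$ with $b_x\to0$ as $|x|\to\infty$, and interpolate the even hoppings linearly to $b_x$.

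Next, one bond at a time, switch off $t_0$, switch off $t_2$, raise $t_1$ to $b_1$, switch off $t_{-2}$, raise $t_{-1}$ to $b_{-1}$, and continue outward. Perform these steps in time intervals accumulating at a finite time. The path is norm continuous there because $b_x\to0$. Finally, raise the odd hoppings linearly to $1$.

The chain is always a sum of dimers and at most four unpaired sites. Every eigenvalue in $(-\frac12,\frac12)$ has multiplicity at most four. ∎
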